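\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Star}{\mathscr{S}^3_{(1,1,\infty)}}
\newcommand{\wh}{\widehat}

\title{One-dependent colorings of the star graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60C05, 05C15}
\keywords{Random colorings, one-dependent processes, star graph, Chebyshev polynomials}

\begin{document}

\begin{abstract}
Liggett and Tang showed that for every $q\ge5$ an explicit recursion defines a
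$1$-dependent $q$-coloring of the star graph $\Star$, which is symmetric in the
colors and agrees with the Holroyd--Liggett coloring along every path. We give a
short, self-contained proof of their theorem. A single identity yields the
consistency and one-dependence conditions. Nonnegativity comes from a sharp
comparison of three cylinder probabilities, and needs no infinite products or
numerical estimates.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sc1}

The easiest way to build a process whose distant parts are independent is to
apply a local rule to i.i.d.\ random variables. Stationary finitely dependent
processes which do not arise in this way exist \cite{BGM}, and Holroyd and
Liggett \cite{HL16} discovered that proper colorings supply natural examples.

\begin{definition}
A random map $X$ from the vertices of a graph to $[q]:=\{1,\dots,q\}$ is a
\textbf{$q$-coloring} if adjacent vertices almost surely get different values.
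It is \textbf{$1$-dependent} if $(X_v)_{v\in U}$ and $(X_v)_{v\in V}$ are
independent for all vertex sets $U,V$ at distance at least $2$.
\end{definition}

On $\mathbb Z$, a stationary $1$-dependent coloring needs at least four colors
\cite{HSW}. For each $q\ge4$, Holroyd and Liggett \cite{HL15} constructed one
that treats all colors alike, and Holroyd, Hutchcroft and Levy \cite{HHL20}
later related it to Mallows permutations. We recall it for $q\ge5$, which is
assumed from now on. Let $u:=\frac12(\sqrt q+\sqrt{q-4})>1$, so that
$u+u^{-1}=\sqrt q$, and set
\begin{equation}\label{eq:CD}
C(n):=\frac{u^n+u^{-n}}2,\qquad
D(n):=\sqrt q\;\frac{u^n-u^{-n}}{u-u^{-1}}\qquad(n\in\mathbb Z).
\end{equation}
A \emph{word} is a finite, possibly empty, sequence $w=w_1\cdots w_m$ of
colors. It is \emph{proper} if consecutive letters differ. We write $\wh w_i$
for $w$ with its $i$th letter deleted. The cylinder probabilities of \cite{HL15}
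are $P^*(\varnothing)=1$, $P^*(w)=0$ for improper $w$, and
\begin{equation}\label{eq:HL}
P^*(w)=\frac1{D(m+1)}\sum_{i=1}^m C(m+1-2i)\,P^*(\wh w_i)
\qquad\text{for proper $w$ of length $m\ge1$.}
\end{equation}
By induction, $P^*$ is nonnegative, and is unchanged when the colors are
permuted or the word is reversed.

Liggett and Tang \cite{LT} asked which other graphs carry a $1$-dependent
$q$-coloring such that
\begin{enumerate}
\item[(i)] permuting the colors does not change its law;
\item[(ii)] the colors along each path have law $P^*$.
\end{enumerate}
Invariant finitely dependent colorings are now known on $\mathbb Z^d$ and on
regular trees \cite{Hol,Timar}, but with a longer range of dependence. A
different, operator-theoretic, construction on $\mathbb Z$ appears in
\cite{FLS}. These results do not address (ii).

The graph $\Star$ consists of a ray $v_1,v_2,\dots$ and two leaves $\ell,r$
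attached to $v_1$. The purpose of this paper is to give a simple proof of the
main result of \cite{LT}.

\begin{theorem}[Liggett and Tang {\cite[Theorem 1.5]{LT}}]\label{thm:main}
Let $q\ge5$. For $a,b\in[q]$ and a word $w$ of length $m\ge1$, let
$P_{ab}(w)=0$ unless $aw$ and $bw$ are both proper. When they are, let
$P_{ab}(w)=P^*(awb)$ if $m=1$, and for $m\ge2$ let
\begin{subequations}
\begin{align}
P_{ab}(w)&=\frac1{C(m+1)D(m)}\sum_{i=1}^m C(2i-1)\,P_{ab}(\wh w_i)
&&\text{if }a\ne b,\label{eq:LTa}\\
P_{aa}(w)&=P^*(aw)-\sum_{b\ne a}P_{ab}(w).\label{eq:LTb}
\end{align}
\end{subequations}
Then there is a $1$-dependent $q$-coloring $X$ of $\Star$ which satisfies
\textup{(i)--(ii)} and
\[
\mathbb P\bigl(X_\ell=a,\ X_r=b,\ X_{v_1}\cdots X_{v_m}=w\bigr)=P_{ab}(w).
\]
\end{theorem}

In the notation of \cite{LT}, $a=x_L$, $b=x_R$, $w=x_0\mathbf x$ and $m=n+1$.
The term written separately there, in which the central vertex is deleted, is
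the term $i=1$ of \eqref{eq:LTa}. Four colors do not suffice
\cite[Proposition 1.4]{LT}.

The proof in \cite{LT} checks consistency and one-dependence in nine separate
computations. It then controls the subtraction in \eqref{eq:LTb} through two
recursively defined sequences of constants and an infinite product, which is
estimated in one way for $q\ge6$ and in another, numerically, for $q=5$. We
replace each of these two parts by one short induction.

For the first part we regard the two leaves as a set of colors forbidden to the
first letter. The cancellation argument of \cite{HL15} can then be run once, for
every forbidden set and every position of the summed letter
(Proposition~\ref{prop:dep}). For the second part we prove that, for $a\ne b$
and $w$ of length $m$,
\begin{equation}\label{eq:chain}
2q^2\,C(m+1)\,P_{ab}(w)\;\le\;\sqrt q\,D(m+2)\,P^*(aw)\;\le\;D(m+1)\,P^*(w).
\end{equation}
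The plan of comparing the subtracted terms with $P^*(aw)$, and $P^*(aw)$ with
$P^*(w)$, is due to Liggett and Tang. The new point is the normalization in
\eqref{eq:chain}. It makes the outer expressions obey the same recursion, with
the middle one a supersolution, so there are no errors to accumulate. The
hypothesis $q\ge5$ then enters positivity through the inequality $q(q-4)>4$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sc2} describes the weights and gives a quick proof of the one
identity that we need from \cite{HL15}. Theorem~\ref{thm:main} is proved in
Section~\ref{sc3}, which uses no outside result except Kolmogorov's extension
theorem. Section~\ref{sc4} lists some questions.

\section{Background on the Chebyshev weights}\label{sc2}

From \eqref{eq:CD} we read off that $C$ is even, $D$ is odd,
$2C(1)=D(1)=\sqrt q$, $2C(2)=q-2$, $D(2)=q$, and
\begin{equation}\label{eq:prod}
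2C(j)D(k)=D(k+j)+D(k-j).
\end{equation}
The first values of \eqref{eq:HL} are $P^*(1)=\frac1q$,
$P^*(12)=\frac1{q(q-1)}$ and $P^*(123)=\frac1{q^2(q-2)}$.

Call $(\gamma_i)_{i\in\mathbb Z}$ a \emph{weight sequence} if
$\gamma_{i-1}+\gamma_{i+1}=(q-2)\gamma_i$ for all $i$. In terms of
$e_i:=\gamma_i+\gamma_{i+1}$, this says that
\begin{equation}\label{eq:weight}
e_{i-1}+e_i=q\gamma_i .
\end{equation}
Shifts of weight sequences are weight sequences. Since $u^2+u^{-2}=q-2$, the
weight sequences are the linear combinations of the two sequences
$\gamma_i=s^{2i-1}$, $s\in\{u,u^{-1}\}$. For these $e_i=\sqrt q\,s^{2i}$, and
summing a geometric series gives
\begin{equation}\label{eq:geom}
e_j+\dots+e_k=s^{j+k}D(k-j+1)\qquad(j\le k).
\end{equation}
Averaging over the two values of $s$, we get
\begin{equation}\label{eq:Csum}
e_j+\dots+e_k=C(j+k)D(k-j+1)\qquad\text{when }\gamma_i=C(2i-1).
\end{equation}

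Given a weight sequence and a function $f$ on words, define
\[
\partial f(w):=\sum_{i=1}^m\gamma_i\,f(\wh w_i)
\]
for every word $w$ of length $m\ge0$, proper or not. The next lemma says that
$P^*$ satisfies a deletion recursion for \emph{every} weight sequence. It
restates identities of Holroyd and Liggett \cite[Section 3]{HL15}. Like them we
delete two letters, but the use of geometric weights, as in \cite{HHL20},
shortens the calculation.

\begin{lemma}\label{lem:HL}
For every weight sequence and every proper word $w$ of length $m\ge1$,
\[
\partial P^*(w)=(e_0+\dots+e_m)\,P^*(w).
\]
\end{lemma}

\begin{proof}
For $s\in\{u,u^{-1}\}$ put $L_s(w):=\sum_{i=1}^m s^{2i-m-1}P^*(\wh w_i)$. By
linearity and \eqref{eq:geom}, we must show that $L_s(w)=D(m+1)P^*(w)$. By
\eqref{eq:HL} this holds on average over the two values of $s$, so it is enough
to show that $L_s(w)$ does not depend on $s$. This is clear for $m=1$.

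Let $m\ge2$, and write $\wh w_{ij}$ for $w$ with letters $i$ and $j$ deleted.
For every $i$,
\[
s^{2i-m-1}L_{1/s}(\wh w_i)
=\sum_{j<i}s^{2(i-j)-1}P^*(\wh w_{ij})+\sum_{j>i}s^{1-2(j-i)}P^*(\wh w_{ij}).
\]
If $\wh w_i$ is proper, the left side is $s^{2i-m-1}D(m)P^*(\wh w_i)$ by
induction. Otherwise $1<i<m$ and $w_{i-1}=w_{i+1}$. Then only $j=i\pm1$
contribute to the right side, which equals $(s+s^{-1})P^*(\wh w_{i,i+1})$.
Summing over $i$ gives
\[
D(m)L_s(w)+\sqrt q\sum_{i:\,w_{i-1}=w_{i+1}}P^*(\wh w_{i,i+1})
=\sum_{i<j}2C(2j-2i-1)\,P^*(\wh w_{ij}),
\]
in which $s$ appears only through $L_s(w)$.
\end{proof}

\section{The $1$-dependent $q$-coloring of $\Star$}\label{sc3}

It is convenient to set $P_{ab}(\varnothing):=q^{-2}$ for all $a,b$. Then
\eqref{eq:LTa} holds for $m=1$ as well, because
$C(1)/(q^2C(2)D(1))=1/(q^2(q-2))=P^*(123)$.

\subsection{Consistency and one-dependence}

For $S\subset[q]$, call a word \emph{$S$-proper} if it is proper and does not
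begin with a letter of $S$. For words $x,y$, write
$f(x*y):=\sum_{c\in[q]}f(xcy)$.

\begin{proposition}\label{prop:dep}
Let $S\subset[q]$, and take a weight sequence with $e_0=|S|\gamma_1$ and
$e_i>0$ for $i\ge1$. Put $Z_m:=e_1+\dots+e_m$, with $Z_0=0$. Suppose that
$\partial f(w)=Z_mf(w)$ for all $S$-proper words $w$, where $m$ is the length
of $w$, and that $f$ vanishes on all other words. Then
\[
f(x*y)=f(x)P^*(y)\qquad\text{for all words }x,y.
\]
\end{proposition}

\begin{proof}
Let $x,y$ have lengths $m,n\ge0$. We use induction on $m+n$. Both sides vanish
unless $x$ is $S$-proper and $y$ is proper, so assume this. We compute
$\Sigma:=\sum_{c\in[q]}\partial f(xcy)$ in two ways. By the definition of
$\partial$,
\begin{equation}\label{eq:way1}
\Sigma=\sum_{i=1}^m\gamma_i\,f(\wh x_i*y)+q\gamma_{m+1}f(xy)
+\sum_{j=1}^n\gamma_{m+1+j}\,f(x*\wh y_j).
\end{equation}

On the other hand, the letters $c$ for which $xcy$ is $S$-proper contribute
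$Z_{m+n+1}f(x*y)$ to $\Sigma$. Every other $c$ clashes on the left or on the
right, and only a deletion that removes the clash can contribute to
$\partial f(xcy)$. Any such deletion leaves the word $xy$.
\begin{itemize}
\item Clashes on the left contribute $e_mf(xy)$. Indeed, if $m\ge1$ the clash
is $c=x_m$, and it is removed at position $m$ or $m+1$. If $m=0$, each $c\in S$
contributes $\gamma_1f(xy)$, and $|S|\gamma_1=e_0$.
\item A clash on the right occurs when $n\ge1$ and $c=y_1$. It is removed at
position $m+1$ or $m+2$, and contributes $e_{m+1}f(xy)$.
\end{itemize}
If some $c$ clashes on both sides then $f(xy)=0$, so counting it twice does no
harm. Hence
\begin{equation}\label{eq:way2}
\Sigma=Z_{m+n+1}f(x*y)+\bigl(e_m+e_{m+1}1_{\{n\ge1\}}\bigr)f(xy).
\end{equation}

By \eqref{eq:weight}, $q\gamma_{m+1}=e_m+e_{m+1}$. Equating \eqref{eq:way1}
with \eqref{eq:way2} and using the induction hypothesis, we obtain
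\[
Z_{m+n+1}f(x*y)=\partial f(x)\,P^*(y)
+f(x)\Bigl[\,\sum_{j=1}^n\gamma_{m+1+j}P^*(\wh y_j)+e_{m+1}1_{\{n=0\}}\Bigr].
\]
The bracket equals $(e_{m+1}+\dots+e_{m+n+1})P^*(y)$. This is trivial for
$n=0$, and for $n\ge1$ it is Lemma~\ref{lem:HL} for the weights shifted by
$m+1$. Since $\partial f(x)=Z_mf(x)$, the right side is
$Z_{m+n+1}f(x)P^*(y)$, and we may divide by $Z_{m+n+1}>0$.
\end{proof}

\begin{corollary}\label{cor:dep}
For all $a,b\in[q]$ and all words $w,x,y$,
\begin{align}
P^*(x*y)&=P^*(x)P^*(y),\label{eq:line}\\
\textstyle\sum_{c\in[q]}P_{ac}(w)&=P^*(aw),\label{eq:leaf}\\
P_{ab}(x*y)&=P_{ab}(x)P^*(y).\label{eq:star}
\end{align}
\end{corollary}

\begin{proof}
Take $S=\varnothing$ and $\gamma_i=D(2i-1)$. Then $e_0=0$, so by
Lemma~\ref{lem:HL} the proposition applies to $f=P^*$. This gives
\eqref{eq:line}, which is the theorem of \cite{HL15}. Identity \eqref{eq:leaf}
is clear if $w$ is empty or $aw$ is improper. Otherwise it is \eqref{eq:line}
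with $y=\varnothing$ if $w$ has one letter, and it is \eqref{eq:LTb} if $w$ is
longer.

For $a\ne b$, take $S=\{a,b\}$ and $\gamma_i=C(2i-1)$. Then $e_0=2\gamma_1$, and
$Z_m=C(m+1)D(m)$ by \eqref{eq:Csum}. So by \eqref{eq:LTa} the proposition
applies to $f=P_{ab}$, which gives \eqref{eq:star}. By \eqref{eq:leaf}, the case
$a=b$ follows on subtracting these identities, for all $b\ne a$, from
$P^*(ax*y)=P^*(ax)P^*(y)$.
\end{proof}

\subsection{Nonnegativity}

For $a\ne b$ we have $P_{ab}\ge0$ directly from \eqref{eq:LTa}. To handle
$P_{aa}$ we prove \eqref{eq:chain}. Fix $a\ne b$, and for a word $w$ of length
$m\ge0$ put
\[
K(w):=2q^2C(m+1)P_{ab}(w),\quad
N(w):=\sqrt q\,D(m+2)P^*(aw),\quad
M(w):=D(m+1)P^*(w).
\]

\begin{proposition}\label{prop:chain}
For every word $w$, we have $K(w)\le N(w)\le M(w)$.
\end{proposition}

\begin{proof}
All three functions are nonnegative, and equal $\sqrt q$ at the empty word. Let
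$w$ have length $m\ge1$. Use the weights $\gamma_i=C(2i-1)$, and put
$z:=C(m)D(m)>0$. We claim that
\begin{subequations}
\begin{align}
\partial K(w)&=zK(w)&&\text{if $aw$ and $bw$ are proper},\label{eq:K}\\
\partial M(w)&=zM(w)&&\text{if $w$ is proper},\label{eq:M}\\
\partial N(w)&=zN(w)-\tfrac q2\bigl(M(w)-N(w)\bigr)&&\text{if $aw$ is proper}.
\label{eq:N}
\end{align}
\end{subequations}
The first identity is \eqref{eq:LTa} multiplied by $2q^2C(m)$. By
Lemma~\ref{lem:HL} and \eqref{eq:Csum}, $\partial P^*(w)=C(m)D(m+1)P^*(w)$, and
multiplying by $D(m)$ gives the second. For the third, apply
Lemma~\ref{lem:HL} and \eqref{eq:Csum} to the word $aw$, with the weights
shifted so that the letter $a$ gets $\gamma_0=\sqrt q/2$:
\[
\frac{\sqrt q}2P^*(w)+\sum_{i=1}^m\gamma_iP^*(a\wh w_i)
=(e_{-1}+\dots+e_m)P^*(aw)=C(m-1)D(m+2)P^*(aw).
\]
(This relation also appears in the proof of \cite[Lemma 5.3]{LT}.) Multiplying
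by $\sqrt q\,D(m+1)$ gives $\frac q2M(w)+\partial N(w)=C(m-1)D(m+1)N(w)$. This is
\eqref{eq:N}, since \eqref{eq:prod} shows that
$C(m-1)D(m+1)=\frac12\bigl(D(2m)+D(2)\bigr)=z+\frac q2$.

Now suppose that $K\le N\le M$ on words of length $m-1$. If $aw$ is improper
then $N(w)=0\le M(w)$. Otherwise, by \eqref{eq:M} and \eqref{eq:N},
\[
\bigl(z+\tfrac q2\bigr)(M-N)(w)=\partial(M-N)(w)\ge0 .
\]
If $aw$ or $bw$ is improper then $K(w)=0\le N(w)$. Otherwise, by \eqref{eq:K}
and \eqref{eq:N},
\[
z\,(N-K)(w)=\partial(N-K)(w)+\tfrac q2(M-N)(w)\ge0.\qedhere
\]
\end{proof}

\begin{remark}
The same induction gives $K(w)=N(w)=M(w)$ whenever neither $a$ nor $b$ occurs in
$w$. So the constants in \eqref{eq:chain} are optimal for every $m$, and this
is what dictates the normalization.
\end{remark}

\begin{corollary}\label{cor:pos}
For $q\ge5$, we have $P_{aa}(w)\ge0$ for every color $a$ and every word $w$.
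\end{corollary}

\begin{proof}
We may assume that $w$ has length $m\ge1$. By \eqref{eq:CD},
$D(m+2)\le\sqrt q\,u^{m+2}/(u-u^{-1})$ and $2C(m+1)\ge u^{m+1}$. Thus $K\le N$
gives, for $b\ne a$,
\[
P_{ab}(w)\le\frac{D(m+2)}{2q^{3/2}\,C(m+1)}\,P^*(aw)\le\frac{P^*(aw)}{q-qu^{-2}} .
\]
As $q(q-4)>4$, we have $2u^2=q-2+\sqrt{q(q-4)}>q$, that is, $qu^{-2}<2$. Hence
$P_{ab}(w)\le P^*(aw)/(q-2)$. If $w_1=a$, all the $P_{ab}(w)$ vanish by
definition. If not, only the $q-2$ colors $b\notin\{a,w_1\}$ contribute to
$\sum_{b\ne a}P_{ab}(w)$. This sum is therefore at most $P^*(aw)$, and
\eqref{eq:leaf} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The numbers $P_{ab}(w)$ are nonnegative by Corollary~\ref{cor:pos}. They are
consistent by \eqref{eq:star} with $y=\varnothing$, and
$\sum_{a,b}P_{ab}(\varnothing)=1$. Kolmogorov's theorem provides a process $X$
with these cylinder probabilities. It is a $q$-coloring because improper
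configurations have probability zero.

The definition of $P_{ab}$ is symmetric in the colors, which gives (i), and it
is symmetric in $a$ and $b$. The path $\ell v_1r$ has law $P^*$ by definition,
and the paths $\ell v_1\cdots v_m$ and $rv_1\cdots v_m$ have law $P^*$ by
\eqref{eq:leaf}. Every finite path lies in one of these. Since $P^*$ is
invariant under reversal, and is consistent at both ends by \eqref{eq:line}, we
get (ii).

Finally, $X_\ell$ and $X_r$ are independent because $P_{ab}(\varnothing)=q^{-2}$.
By \eqref{eq:star}, for each $k\ge1$ the colors on $\{\ell,r,v_1,\dots,v_{k-1}\}$
are independent of those on $\{v_{k+1},v_{k+2},\dots\}$. Let $U,V$ be vertex
sets at distance at least $2$; it is enough to consider finite sets. Remove from
the graph every $v_k\notin U\cup V$. Splitting off the remaining components one
at a time, starting from the leaves, we see that their colorings are mutually
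independent. Each component meets $U\cup V$ in a connected or empty set, so it
cannot meet both $U$ and $V$. Hence $X$ is $1$-dependent. \qed

\section{Open problems}\label{sc4}

The first two questions were raised in \cite{LT}, and the argument above does
not settle them.

\begin{enumerate}
\item Can the coloring of Theorem~\ref{thm:main} be generated directly on the
infinite graph, as the coloring of $\mathbb Z$ is in \cite{HHL20}?
\item If one of the two short rays is lengthened, is there still a
$1$-dependent $q$-coloring satisfying (i)--(ii) for some $q$?
\item Proposition~\ref{prop:dep} allows forbidden sets of any size. Can it be
combined with an analogue of \eqref{eq:chain} to color a ray with any number of
leaves attached to its endpoint, subject to (i)--(ii)?
\end{enumerate}

\end{document}
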